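# Fitting a typical manifold to data with large unknown noise in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal M_0$ be any closed $d$-dimensional $C^2$ submanifold of a ball in $\mathbb R^n$, with volume at most $V$ and reach at least $\tau$. Let $\mathcal M$ be its image under a random diffeomorphism at $C^2$ distance $O(\rho)$ from the identity. We are given points $y_i=x_i+\zeta_i$, where the $x_i$ are sampled from $\mathcal M$. The law of the noise is unknown and may depend on $x_i$. We require only that, given $x_i$, the coordinates of $\zeta_i$ be independent and centered with variance at most $\sigma^2$, where $\sigma$ is arbitrarily large.

If $n$ exceeds a fixed power of $V/(\tau\rho\epsilon)$, we construct, with high probability, a manifold of reach at least $c\tau$ within Hausdorff distance $\epsilon$ of $\mathcal M$. For fixed $d$, the numbers of samples and operations are polynomial in all the other parameters. Earlier guarantees for fitting smooth manifolds in large noise were exponential in a power of $1/\epsilon$. For Gaussian noise we use $(n\sigma^4+\sigma^6)\epsilon^{-O(1)}$ samples. We prove that this dependence on $n$ and $\sigma$ is optimal, and that a polynomially large ambient dimension is necessary. The method also recovers, in polynomial time, a continuous family of conformations of a typical molecule from Cryo-EM images, when the joint law of conformation and orientation is unknown.

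## 1 Introduction

Manifold learning starts from the hypothesis that high dimensional data consist of a low dimensional signal together with noise. When the noise is small compared with the reach of the underlying manifold, nearby samples can be averaged. When the noise in a single coordinate exceeds the diameter of the manifold, a sample says almost nothing about where it came from. Recovery is still possible for Gaussian noise, but the known methods need a number of samples exponential in a power of the inverse accuracy. This paper asks whether that cost is incurred by most manifolds or only by exceptional ones. We show that in high codimension only exceptional ones incur it.

Cryo-electron microscopy (Cryo-EM) is the standard example of large noise. The clean images of a rigid molecule form a three-dimensional manifold parametrized by $SO(3)$. For a flexible molecule the manifold has further dimensions, which no known group describes. Our method uses no group structure, and it applies to this case as well.

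### 1.1 A note on constants

The letters $c,C,C_0,\dots$ denote positive constants, and $c,C$ may change between occurrences. They are absolute in Section 4, depend on the fixed parameters of the imaging model in Section 9, and otherwise depend only on $d$ unless indicated. Arithmetic operations, elementary functions and Gaussian draws have unit cost. Diagonalizing a symmetric $n\times n$ matrix costs $O(n^3)$.

### 1.2 The model

Fix $d\ge1$ and $V\ge2$. Let $\mathcal G(d,n,V,\tau)$ be the class of compact $d$-dimensional $C^2$ submanifolds without boundary of the ball $B_{1/2}(0)\subset\mathbb R^n$, with volume at most $V$ and reach at least $\tau$. Necessarily $\tau\le1$.

We make the word "typical" precise by smoothed analysis [ST]: an arbitrary instance is given a small random perturbation. Let $G_0,G_1,\dots$ be independent random maps $\mathbb R^n\to\mathbb R^n$. The coordinates of each are independent centered Gaussian fields with covariance $n^{-1}e^{-|x-y|^2/2}$. For $\mathcal M_0\in\mathcal G(d,n,V,\tau)$ and $0<\rho\le c$, put
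$$G(x)=\sum_{j\ge0}8^{-j}G_j(2^jx),\qquad \Phi(x)=x+\rho G(x),\qquad \mathcal M=\Phi(\mathcal M_0).$$
Lemma 3.1 shows that $\Phi$ is $C\rho$-close to the identity in $C^2$, uniformly in $n$. The manifold to be recovered is $\mathcal M$, and the required accuracy may be far smaller than $\rho$.

Let $\mu$ be any probability measure on $\mathcal M$ that dominates $(2V)^{-1}$ times the volume measure, for instance the uniform distribution. We observe
$$y_i=x_i+\zeta_i,\qquad i=1,\dots,N,$$
where the pairs $(x_i,\zeta_i)$ are i.i.d. and $x_i$ has law $\mu$. For some $\sigma\ge1$ we assume:

**(N)** Given $x_i$, the coordinates of $\zeta_i$ are independent, with mean zero and variance at most $\sigma^2$.

This covers Gaussian noise of unknown level, unequal variances, Poisson counts and binary data. We call the noise *sub-Gaussian* if, in addition, the conditional moment generating function of each coordinate is at most $e^{\sigma^2t^2/2}$. The algorithm is given the numerical parameters. It does not know $\mathcal M_0$, $\Phi$, $\mu$ or the law of the noise.

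### 1.3 A survey of related work

For small noise there is an extensive theory of manifold fitting; see [AL, FILN1, LY] and their references. For Gaussian noise of fixed size, Genovese, Perone-Pacifico, Verdinelli and Wasserman [GPVW] proved a minimax lower bound of order $1/\log N$, over a class that includes noncompact manifolds. Capitao-Miniconi, Gassiat and Lehéricy [CGL] obtained logarithmic upper and lower bounds for supports observed in unknown noise with independent blocks.

Under (N), the worst case cannot be solved at any sample size. Suppose each coordinate $x^{(l)}$ is replaced by a random sign with mean $x^{(l)}$. Then all circles centered at the origin in a coordinate plane give the same data.

For finite mixtures it is known that high dimension helps. Low order moments identify components in general position [HK, ABGRV], and this persists under smoothed analysis [BCMV]. Those methods decompose a tensor of finite rank with separated components, which a manifold does not provide. For continuous latent variables, Hu and Schennach [HS] proved identifiability from three conditionally independent measurements under injectivity assumptions. Our Definition 3.2 is a quantitative geometric relative of those assumptions.

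Probing the support of a measure by reweighting it with the square of a polynomial is an idea of Lasserre [Las]. See [PPL] for the related Christoffel function. Deleting the diagonal of a covariance matrix is a standard device against unequal variances; see [ZCW].

The use of moments in Cryo-EM goes back to Kam [Kam], and its relation to sample complexity is developed in [BBKNPW]. Liu and Moitra [LM] gave a quasi-polynomial smoothed algorithm for the problem without tomographic projection. Balanov et al. [BBEKKS] recover a generic rigid molecule from three moments, assuming uniform orientations and a separation condition on the shells. Continuous families of conformations are discussed in [LS] and are listed among the main challenges of the subject in [BBS].

### 1.4 The case of exposed manifolds

The closest earlier result is due to Fefferman, Ivanov, Lassas and Narayanan [FILN2]. They consider isotropic Gaussian noise of known level and a $C^{2,1}$ manifold that is $R$-exposed. This means that each of its points lies on the boundary of a ball of radius $R$ containing the manifold. They estimate the convex hull from the extreme tails of the data, using about
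$$\exp\Big(\Big(\frac{\sigma}{\epsilon\tau}\log\frac V{\tau^d}\Big)^2\Big)$$
samples. They also show that exposedness can be arranged by a small perturbation when $n$ is polynomially large in $1/\epsilon$. The convex hull is used again, for denoising, in [FGLMN].

### 1.5 New contributions

We replace exposedness by the condition that the convex hull is nearly a simplex. A random perturbation produces this condition with overwhelming probability, and it reduces the cost from exponential to polynomial.

**Theorem 1.1.** *Let $0<\rho\le c$, $0<\epsilon\le c\tau$ and $0<\eta<\frac12$. Put $E=V/(\tau\rho\epsilon\eta)$ and suppose that $n\ge E^C$. For every $\mathcal M_0\in\mathcal G(d,n,V,\tau)$, with probability at least $1-e^{-n^{1/3}}$ over $\Phi$, the following holds for every admissible $\mu$ and every noise satisfying (N). Let*
$$N\ge E^C(n^2\sigma^4+\sigma^6),\qquad\text{or }\ N\ge E^C(n\sigma^4+\sigma^6)\ \text{ if the noise is sub-Gaussian.}$$
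*Then, with probability at least $1-\eta$, the algorithm of Sections 4–7 performs at most $E^Cn^2N$ operations and outputs a smooth $d$-dimensional manifold $\mathcal M_{rec}$ with*
$$d_H(\mathcal M_{rec},\mathcal M)\le\epsilon,\qquad \operatorname{reach}(\mathcal M_{rec})\ge c\tau.$$
*It also outputs a finitely supported measure within Wasserstein distance $W_1\le\epsilon$ of $\mu$.*

The algorithm uses only the first three moments of the data. The next theorem shows that the sub-Gaussian bound is optimal in $n$ and $\sigma$, and that a condition of the form $n\ge\epsilon^{-c}$ is needed.

**Theorem 1.2.** *Let $\tau=\frac18$, $V\ge C$, $n\ge C$ and $0<\rho\le c$. Let the noise be $N(0,\sigma^2I_n)$, and let $\mu$ be the image under $\Phi$ of the uniform distribution on $\mathcal M_0$. Suppose that, for every $\mathcal M_0\in\mathcal G(d,n,V,\tau)$, an estimator based on $N$ samples is within Hausdorff distance $\epsilon$ of $\mathcal M$ with probability at least $\frac34$ over $\Phi$ and the data.*

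*(a) If $\epsilon\le c\rho$, then $N\ge c(n\sigma^4+\sigma^6)$.*

*(b) Let $k\ge1$ be an integer and $\epsilon\le\epsilon_0(d,k)$. If $\sigma=n/\epsilon$ and $N\le(n\sigma/\epsilon)^k$, then $n\ge\epsilon^{-d/(3k)}$.*

Our third result is Theorem 9.1, in which the molecule is perturbed rather than the manifold of its images. It recovers a continuous family of conformations in polynomial time, at any noise level, with no orientations given.

The proof of Theorem 1.1 rests on the fact that linear functions approximate all Lipschitz functions on $\mathcal M$ (Section 3). We use it in three ways.

- Some linear function peaks at any given point of $\mathcal M$, and fourth moments suffice to find these functions (Section 4).
- The approximating functions can be spread over many coordinates. We may therefore discard the moments with a repeated index, which are the only ones that the noise biases (Section 5).
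- A product of two linear functions is nearly linear on $\mathcal M$, so third moments determine fourth moments (Section 6).

## 2 Preliminaries

### 2.1 Notation

- $B_s(x)$ is the closed ball of radius $s$ about $x$, and $B_1=B_1(0)$.
- $|\cdot|$ is the Euclidean norm of a vector, matrix or tensor, and $|\cdot|_\infty$ is the largest absolute value of a coordinate.
- $\|\cdot\|$ is the operator norm, and $\|\cdot\|_\nu$ is the norm of $L^2(\nu)$.
- $\Pi_S$ is the orthogonal projection onto a subspace $S$.
- For $v\in\mathbb R^n$ we write $\ell_v(x)=\langle v,x\rangle$.

We use Dudley's entropy bound, Gaussian concentration and Bernstein's inequality in their standard forms [Ver].

### 2.2 Manifolds of positive reach

Let $M$ be a compact $d$-dimensional $C^2$ submanifold without boundary. By Federer's criterion [Fed, Theorem 4.18], $\operatorname{reach}(M)\ge\tau$ if and only if
$$\operatorname{dist}(y-x,T_xM)\le|y-x|^2/(2\tau)\qquad\text{for all }x,y\in M.\tag{2.1}$$

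**Lemma 2.1** ([FILN1, Lemmas A.1 and A.2]; see also [FILN2, Section 3]). *Let $\operatorname{reach}(M)\ge\tau$ and $x\in M$. The vectors of $M-x$ whose tangential and normal components are both shorter than $\tau/8$ form the graph of a map $f$ over the disc of radius $\tau/8$ in $T_xM$. It satisfies $|f(t)|\le|t|^2/\tau$ and $\|Df(t)\|\le C|t|/\tau$.*

In particular, $M\cap B_s(x)$ has volume at least $cs^d$ for $s\le\tau/8$.

## 3 Simplicial manifolds

### 3.1 Geometric bounds preserved by the deformation

**Lemma 3.1.** *With probability at least $1-e^{-n}$,*
$$\sup_{|x|\le2^j}\|D^iG_j(x)\|\le C\sqrt{j+1}\qquad(j\ge0,\ 0\le i\le2).\tag{3.1}$$
*In that case $\|\Phi-\mathrm{id}\|_{C^2(B_1)}\le C\rho$, and $\mathcal M$ is a submanifold of $B_1$ with volume at most $2V$ and reach at least $\tau/2$.*

*Proof.* Consider the Gaussian process $\langle u,D^iG_j(x)[v,\dots,v]\rangle$, indexed by $|x|\le2^j$ and unit vectors $u,v$. A derivative of order at most three, in unit directions, of a field with covariance $e^{-|x-y|^2/2}$ has variance at most $C$. So the process has variance at most $C/n$, and its canonical metric is at most $Cn^{-1/2}$ times the Euclidean one. By Dudley's bound its expected supremum is at most
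$$Cn^{-1/2}\int_0^1\sqrt{3n\log(C2^j/s)}\,ds\le C\sqrt{j+1}.$$
A further deviation by $a$ has probability at most $e^{-cna^2}$. A union bound gives (3.1), and summing the series for $G$ gives the $C^2$ bound.

Thus $\Phi$ distorts distances in $B_1$ by a factor $1\pm C\rho$, which gives the volume bound. For $x,y\in\mathcal M_0$, the vector $\Phi(y)-\Phi(x)$ is within $C\rho|y-x|^2$ of $D\Phi(x)(y-x)$. By (2.1), the latter is within $(1+C\rho)|y-x|^2/(2\tau)$ of $T_{\Phi(x)}\mathcal M$. Applying (2.1) to $\mathcal M$ gives the bound on the reach. ∎

### 3.2 The simplicial condition is typical

**Definition 3.2.** A compact set $M\subset B_1\subset\mathbb R^n$ is *$(R,\delta)$-simplicial* if for every 1-Lipschitz function $F:M\to[-1,1]$ there is $v\in\mathbb R^n$ with
$$\sup_M|F-\ell_v|\le\delta,\qquad|v|\le R,\qquad|v|_\infty\le Rn^{-1/4}.$$

For probability measures $\nu,\nu'$ on such a set, Kantorovich duality gives
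$$W_1(\nu,\nu')\le2\delta+R\,\Big|\int x\,d\nu-\int x\,d\nu'\Big|.\tag{3.2}$$
So each point of the convex hull is the barycenter of an almost unique measure on $M$, as in a simplex.

**Proposition 3.3.** *Put $P=V/(\tau\rho)$. There is $C_0$ such that, if $n\ge P^{C_0}$, then with probability at least $1-e^{-n^{1/3}}$ we have (3.1) and the following, where $R_\delta=(P/\delta)^{C_0}$.*

**(G1)** *$\mu(B_s(x))\ge(s/P)^{C_0}$ for every admissible $\mu$, all $x\in\mathcal M$ and $0<s\le1$.*

**(G2)** *$\mathcal M$ is $(R_\delta,\delta)$-simplicial for every $0<\delta\le1$ with $R_\delta\le n$.*

*Proof.* Lemmas 2.1 and 3.1 give (G1). For (G2), let $h=2^{-j}\in[1/n,1]$ and $u_x=G_j(x/h)$. We first show that, for all such $h$ and all $x,y\in\mathcal M_0$,
$$\big|\langle u_x,\Phi(y)\rangle-\rho h^3e^{-|x-y|^2/2h^2}\big|\le Cn^{-1/4},\qquad|u_x|_\infty\le Cn^{-1/4}.\tag{3.3}$$

Fix $j,x,y$. The variable $\langle u_x,y\rangle$ and the coordinates of $u_x$ are centered Gaussians of variance at most $1/n$. The variable $\langle u_x,G(y)\rangle$ has mean $h^3e^{-|x-y|^2/2h^2}$. It is an average of $n$ independent products of two Gaussians of bounded variance. By Bernstein's inequality, (3.3) fails with probability at most $Cne^{-\sqrt n}$.

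Take a union bound over $j$ and over pairs from an $n^{-2}$-net of $\mathcal M_0$, which has at most $CVn^{2d}$ points. Under (3.1), the expressions in (3.3) are $Cn\sqrt{\log n}$-Lipschitz in $x$ and $y$. This proves (3.3) with the required probability.

Now let $F:\mathcal M\to[-1,1]$ be 1-Lipschitz. Then $F_0=F\circ\Phi$ is 2-Lipschitz on $\mathcal M_0$. For $h\le\tau$ we claim that
$$\Big|(2\pi h^2)^{-d/2}\int_{\mathcal M_0}F_0(x)e^{-|x-y|^2/2h^2}dx-F_0(y)\Big|\le CV\tau^{-d-1}h.\tag{3.4}$$
Use Lemma 2.1 at $y$. Off the graph we have $|x-y|\ge\tau/8$, and this part contributes at most $CVh^{-d}(h/\tau)^{d+1}$. On the graph, the integrand times the Jacobian is
$$e^{-|t|^2/2h^2}\Big(F_0(y)+O\Big(\frac{|t|}\tau+\frac{|t|^4}{\tau^2h^2}\Big)\Big).$$
Its normalized integral over $|t|<\tau/8$ is $F_0(y)+O(h/\tau)$. This proves (3.4).

Define
$$v=\rho^{-1}h^{-3}(2\pi h^2)^{-d/2}\int_{\mathcal M_0}F_0(x)\,u_x\,dx .$$
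By (3.1) we have $|u_x|\le C/h$, so $|v|\le CV\rho^{-1}h^{-d-4}$. By (3.3), $|v|_\infty\le CV\rho^{-1}h^{-d-3}n^{-1/4}$. By (3.3) and (3.4),
$$\sup_{\mathcal M}|F-\ell_v|\le CV\tau^{-d-1}h+CV\rho^{-1}h^{-d-3}n^{-1/4}.$$
Choose $h$ comparable to $c\delta\tau^{d+1}/V$. Then (G2) holds for a large enough $C_0$. ∎

The rest of the proof of Theorem 1.1 uses only (G1), (G2) and the bound on the reach. It therefore applies to every manifold with these properties, random or not.

## 4 Finding a net from moments

In this section $\mu$ is any probability measure with compact support $M\subset B_1\subset\mathbb R^D$. For $u\in(\mathbb R^{D+1})^{\otimes k}$ define
$$q_u(y)=\langle u,(1,y)^{\otimes k}\rangle,\qquad \nu_u=q_u^2\,\mu\big/\|q_u\|_\mu^2 .$$
Note that $q_u^2\le2^k|u|^2$ on $B_1$.

### 4.1 Peaked measures

**Definition 4.1.** The measure $\mu$ is *$(k,A,r)$-peaked* if for each $x\in M$ there is $u$ with $|u|\le A$, $\|q_u\|_\mu=1$ and $\|y-x\|_{\nu_u}\le r$. Here $y$ is the variable of integration.

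**Lemma 4.2.** *Suppose that for each $x\in M$ there is $v$ with $|v|\le T$, $\mu\{\ell_v\ge\frac12\}\ge a$, and $|\ell_v|\le\delta$ on $M\setminus B_r(x)$. If $(2\delta)^{2k}\le ar^2$, then $\mu$ is $(k,(2T)^ka^{-1/2},3r)$-peaked.*

*Proof.* We have $\|\ell_v^k\|_\mu^2\ge4^{-k}a$. Take $u=(0,v)^{\otimes k}/\|\ell_v^k\|_\mu$. Then $\|y-x\|^2_{\nu_u}\le r^2+4(2\delta)^{2k}/a\le5r^2$. ∎

### 4.2 Algorithm Find-Net

Suppose we are given a tensor $\widehat M$ with
$$\Big|\widehat M-\int(1,y)^{\otimes(2k+2)}d\mu\Big|\le\beta .$$
For a quadratic polynomial $\phi(y)=\langle F,(1,y)^{\otimes2}\rangle$ with $F$ symmetric, put $\widehat{\mathbb E}[\phi q_u^2]=\langle\widehat M,F\otimes u\otimes u\rangle$. This differs from $\int\phi q_u^2\,d\mu$ by at most $\beta|F||u|^2$. Set
$$B=2^{k+3}A^2,\qquad m=\lceil C\log(B/\eta)\rceil,\qquad\lambda=200r^2/A^2 .$$

> **Algorithm Find-Net.** Input: $\widehat M$ and the parameters $k,A,r,\eta$.
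>
> 1. Draw an $m\times D$ matrix $J$ with independent $N(0,1/m)$ entries. Let $J_j$ consist of its first $j$ rows. Let $\mathcal Z=(r/\sqrt m)\mathbb Z\cap[-3,3]$.
> 2. Start with the empty word. For $j=1,\dots,m$, extend each word kept at stage $j-1$ by each element of $\mathcal Z$. Keep the new word $z\in\mathcal Z^j$ if the quadratic form
> $$Q_z(u)=\widehat{\mathbb E}\big[(|J_jy-z|^2-800r^2)\,q_u^2\big]+\lambda|u|^2$$
> takes a negative value.
> 3. For each word $z$ kept at stage $m$, choose $u$ with $Q_z(u)<0$. Output $u$ and the point $p=\widehat{\mathbb E}[y\,q_u^2]/\widehat{\mathbb E}[q_u^2]$.

We say that an output $(u,p)$ is *concentrated at $x$* if $\|y-x\|_{\nu_u}\le160r$.

**Theorem 4.3.** *Let $\mu$ be $(k,A,r)$-peaked, with $A\ge1$ and $r\le1$, and let $\beta\le cr^2/(A^2(D+m))$. With probability at least $1-\eta$, Find-Net performs at most $((D+1)^kA/(r\eta))^C$ operations and has the following properties.*

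1. *Every output satisfies $|p-\int y\,d\nu_u|\le32A^2\beta$.*
2. *Every output is concentrated at some point of $M$.*
3. *For every $x\in M$, some output is concentrated at $x$.*

*In particular, the output points are within Hausdorff distance $161r$ of $M$.*

*Proof.* **Step 1: the projection.** Let $\mathcal N\subset M$ be a maximal set with mutual distances greater than $4r$. Let $\pi y$ be a point of $\mathcal N$ nearest to $y\in M$, so that $|y-\pi y|\le4r$. For $x\in\mathcal N$, the measure $\nu_u$ of Definition 4.1 gives mass at least $\frac34$ to $B_{2r}(x)$, and $\nu_u\le2^kA^2\mu$. These balls are disjoint, so $|\mathcal N|\le B$.

With probability at least $1-\eta$ we have $|J|^2\le2D$ and
$$\tfrac12|x-x'|\le|J(x-x')|\le2|x-x'|\qquad(x,x'\in\mathcal N\cup\{0\}),\tag{4.1}$$
$$\int\big(|J(y-\pi y)|-8r\big)_+^2\,d\mu\le r^2/B.\tag{4.2}$$
Indeed, the bound on $|J|$ and each inequality in (4.1) fail with probability at most $e^{-cm}$. Gaussian concentration also gives $\mathbb E(|Jv|-2|v|)_+^2\le2e^{-m/2}|v|^2$, so (4.2) follows from Markov's inequality. By (4.2), every probability measure $\nu\le B\mu$ satisfies
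$$\|J(y-\pi y)\|_\nu\le9r.\tag{4.3}$$
The matrix $F$ in the definition of $Q_z$ has $|F|\le C(D+m)$. So replacing $\widehat{\mathbb E}$ by the true integral changes $Q_z(u)$ by at most $\lambda|u|^2/2$.

**Step 2: words that are kept.** Let $Q_z(u)<0$. Then
$$\int(|J_jy-z|^2-800r^2)\,q_u^2\,d\mu<-\lambda|u|^2/2 .$$
Hence $|u|^2\le8A^2\|q_u\|_\mu^2$, which gives $\nu_u\le B\mu$. Also $\|J_jy-z\|_{\nu_u}\le29r$. By (4.3),
$$\|J_j\pi y-z\|_{\nu_u}\le38r.\tag{4.4}$$
So $|J_jx-z|\le38r$ for some $x\in\mathcal N$.

If $j=m$, then (4.1) and (4.4) give $\|\pi y-x\|_{\nu_u}\le152r$. This proves property 2. For property 1, normalize $\|q_u\|_\mu=1$. The numerator and the denominator of $p$ then each have error at most $8A^2\beta\le\frac12$.

**Step 3: every point is found.** Let $x\in\mathcal N$, and take $u$ from Definition 4.1. Then $\|\pi y-x\|_{\nu_u}\le5r$, so (4.1) and (4.3) give $\|J(y-x)\|_{\nu_u}\le19r$. Choose $z\in\mathcal Z^m$ with $|z-Jx|\le r$. Every prefix $z'$ of $z$ satisfies
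$$Q_{z'}(u)\le400r^2-800r^2+\tfrac32\lambda A^2<0 .$$
So $z$ is kept. By (4.4) and (4.1), the tensor $u'$ output for $z$ satisfies $\|y-x\|_{\nu_{u'}}\le82r$. Every point of $M$ is within $4r$ of $\mathcal N$, and property 3 follows.

**Step 4: the number of operations.** Since $\sum_{l\in\mathbb Z}e^{-(l-s)^2}\le3$ for all real $s$, a ball of radius $38r$ contains at most $e^{38^2m}3^m$ points of $\mathcal Z^j$. By Step 2, at most $BC^m\le(B/\eta)^C$ words are kept at each stage. Each has at most $C\sqrt m/r$ extensions. Testing $Q_z$ amounts to diagonalizing a matrix of size $(D+1)^k$. ∎

## 5 Principal Component Analysis and dimension reduction

We return to Theorem 1.1 and assume (G1) and (G2). Call a positive number *moderate* if it lies between $E^{-C}$ and $E^C$. We shall choose a bounded number of moderate tolerances, each depending only on the earlier ones. The exponents in the conditions on $n$ and $N$ are fixed last.

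Let $\Sigma=\int xx^Td\mu$, and let $\Sigma^\circ$ be $\Sigma$ with its diagonal set to zero. From the first half of the sample form the mean $\bar y$, and the average $\widehat\Sigma$ of the matrices $y_iy_i^T$ with their diagonals set to zero. By (N), $\mathbb E\widehat\Sigma=\Sigma^\circ$. For any prescribed moderate $\theta$, with probability at least $1-\eta/3$,
$$\|\widehat\Sigma-\Sigma^\circ\|\le\theta,\qquad\Big|\bar y-\int x\,d\mu\Big|\le\theta.\tag{5.1}$$

To see this, note that the mean squared Euclidean errors are at most $Cn^2\sigma^4/N$ and $Cn\sigma^2/N$. If the noise is sub-Gaussian, every marginal $\langle u,y_i\rangle$ with $|u|=1$ has sub-Gaussian norm at most $C\sigma$. Bernstein's inequality on a net of the sphere then bounds the operator norm error of the full second moment matrix by $C\sigma^2\sqrt{(n+\log(1/\eta))/N}$. Deleting the diagonal at most doubles it.

**Lemma 5.1.** *For each moderate $t\le1$ there is a moderate $s$ with the following property. If $\theta\le s$ and $n^{-1/4}\le s$, then the span $S_t$ of the eigenvectors of $\widehat\Sigma$ with eigenvalues outside $[-2s,2s]$ satisfies*
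$$\dim S_t\le s^{-2},\qquad\sup_{x\in\mathcal M}\operatorname{dist}(x,S_t)\le t.$$

*Proof.* Put $\delta=\frac14(t/2)^2(t/2P)^{C_0}$ and $s=\delta/(3R_\delta)$. We have $|\Sigma^\circ u|\ge s|u|$ on $S_t$, and $|\Sigma^\circ|\le1$. This bounds the dimension.

Let $u\perp S_t$ be a unit vector, so that $|\Sigma^\circ u|\le3s$. Apply (G2) to $F=\ell_u$ to get $v$. Since $\operatorname{tr}\Sigma\le1$,
$$\|\ell_u\|_\mu^2\le\delta+\langle\Sigma u,v\rangle\le\delta+3sR_\delta+|v|_\infty\le3\delta .$$
We finish as in [FGLMN, Proposition 2.2]. If $\operatorname{dist}(x,S_t)>t$ for some $x\in\mathcal M$, then some such $u$ has $\ell_u\ge t/2$ on $B_{t/2}(x)$. By (G1), $\|\ell_u\|_\mu^2\ge4\delta$, a contradiction. ∎

Given $t$, call the $l$-th coordinate *heavy* if $|\Pi_{S_t}e_l|>t$. The set $H$ of heavy coordinates has at most $t^{-2}\dim S_t\le E^C$ elements. Every other coordinate is bounded by $2t$ on $\mathcal M$. Let $W$ be the space of vectors that vanish on $H$. Then
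$$\sum_l|v_lw_l|\,(x^{(l)})^2\le4t^2|v||w|\qquad(v\in W,\ w\in\mathbb R^n,\ x\in\mathcal M).\tag{5.2}$$
Together with (5.1), this gives
$$\|\Pi_W(\widehat\Sigma-\Sigma)\|\le\theta+4t^2.\tag{5.3}$$

## 6 Fourth moments from third moments

### 6.1 Regression

For $\psi\in L^2(\mu)$ put $b(\psi)=\int\psi(x)\,x\,d\mu$. For moderate $\delta\le1$ put $\lambda_\delta=(\delta/R_\delta)^2$. For $\hat b\in\mathbb R^n$, let $\operatorname{Reg}_\delta(\hat b)$ be the minimizer over $v\in W$ of
$$\langle\widehat\Sigma v,v\rangle-2\langle\hat b,v\rangle+3\lambda_\delta|v|^2.\tag{6.1}$$

**Lemma 6.1.** *Assume that $\theta+4t^2\le\lambda_\delta$ and $n^{-1/4}\sqrt{|H|}\le\delta/R_\delta$. Let $F:\mathcal M\to[-2,2]$ be 2-Lipschitz. Suppose that $\|\psi-F\|_\mu\le C_1\delta$ and $|\Pi_W(\hat b-b(\psi))|\le\lambda_\delta$. Then $v=\operatorname{Reg}_\delta(\hat b)$ satisfies*
$$\|\ell_v-F\|_\mu\le C\delta,\qquad|v|\le CR_\delta,$$
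*where $C$ depends only on $C_1$.*

*Proof.* Write $\lambda=\lambda_\delta$. By (5.3), the function (6.1) is strictly convex on $W$. After adding $\|\psi\|_\mu^2$, it lies between
$$\|\ell_v-\psi\|_\mu^2+\lambda|v|^2-\lambda\qquad\text{and}\qquad\|\ell_v-\psi\|_\mu^2+5\lambda|v|^2+\lambda .$$
Apply (G2) to $F/2$, double the resulting vector, and delete its heavy coordinates. This gives $v^*\in W$ with $|v^*|\le2R_\delta$ and
$$\sup_{\mathcal M}|\ell_{v^*}-F|\le2\delta+2R_\delta n^{-1/4}\sqrt{|H|}\le4\delta.$$
The upper expression is at most $C\delta^2$ at $v^*$. So the lower one is at most $C\delta^2$ at the minimizer. ∎

### 6.2 Third moments

For $v,v'\in W$ and $w\in\mathbb R^n$, define
$$T_y(v,v',w)=\sum_{l_1,l_2,l_3\text{ distinct}}v_{l_1}v'_{l_2}w_{l_3}\;y^{(l_1)}y^{(l_2)}y^{(l_3)}.$$
By inclusion–exclusion this can be computed in $O(n)$ operations. Average it over the second half of the sample. Let $\hat b(v,v')\in S_t$ be the vector that represents the resulting linear function of $w\in S_t$.

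**Lemma 6.2.** *Conditionally on the first half of the sample,*
$$\mathbb E\,\big|\hat b(v,v')-b(\ell_v\ell_{v'})\big|^2\le C|v|^2|v'|^2\big(t^2+\sigma^6\dim S_t/N\big).$$

*Proof.* Normalize $|v|=|v'|=|w|=1$. By (N), the mean of $T_y(v,v',w)$ given $x$ is $T_x(v,v',w)$. Any two of the three vectors include one from $W$. So inclusion–exclusion and (5.2) give
$$|T_x(v,v',w)-\ell_v(x)\ell_{v'}(x)\ell_w(x)|\le Ct^2 .$$
By Lemma 5.1, the vector $b(\ell_v\ell_{v'})$ is within $t$ of $S_t$. Hence the bias is at most $Ct$.

Substituting $y=x+\zeta$ splits $T_y$ into eight forms in $\zeta$, of degrees $j\le3$. Their coefficient tensors have norm at most one and vanish whenever two indices agree. By (N), such a form has conditional second moment at most $j!\,\sigma^{2j}$. Summing the variances over an orthonormal basis of $S_t$ completes the proof. ∎

### 6.3 Construction of the net

**Proposition 6.3.** *Let $r\le\frac13$ be moderate. With probability at least $1-\eta$, we can compute in $E^Cn^2N$ operations a set $\mathcal X$ of at most $E^C$ points with $d_H(\mathcal X,\mathcal M)\le500r$. The set lies in a known subspace of dimension at most $E^C$.*

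*Proof.* **Step 1: a peaked projection.** Put
$$a=(r/4P)^{C_0},\qquad\delta_0=r^2\sqrt a/8,\qquad t_0=\delta_0/R_{\delta_0},\qquad S=S_{t_0},\qquad D=\dim S.$$
For $x\in\mathcal M$, apply (G2) with tolerance $\delta_0$ to $F(y)=(r-|y-x|)_+$ to get $v$. For all $y\in\mathcal M$,
$$\big|r^{-1}\langle\Pi_Sv,\Pi_Sy\rangle-r^{-1}F(y)\big|\le2\delta_0/r=r\sqrt a/4 .$$
So this linear function is at least $\frac12$ on the projection of $\mathcal M\cap B_{r/4}(x)$. It is at most $r\sqrt a/4$ in absolute value on $\Pi_S\mathcal M\setminus B_r(\Pi_Sx)$. By (G1) and Lemma 4.2, the projection of $\mu$ to $S$ is $(1,A,3r)$-peaked, with $A$ moderate. Theorem 4.3 needs its moments of order at most four with a moderate accuracy $\beta$.

**Step 2: the moments.** Let $\xi_0=1$, and let $\xi_i=\ell_{w_i}$ for an orthonormal basis $w_1,\dots,w_D$ of $S$. Put
$$\delta_1=c\beta/(D+1)^2,\qquad\delta_2=\delta_1/R_{\delta_1}.$$
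Choose a moderate $t$ with $t\le c\,\eta\,\lambda_{\delta_2}/((D+1)R_{\delta_1}R_{\delta_2})$, and define $S_t$, $H$ and $W$ from it. Then choose $\theta$ and $n$ so that Lemma 5.1 applies to $t_0$ and $t$, and Lemma 6.1 applies to $\delta_1$ and $\delta_2$.

> **Algorithm Find-Moments.**
>
> 1. Put $\hat b_0=\bar y$ and $\hat b_i=\widehat\Sigma w_i$ for $1\le i\le D$.
> 2. For $0\le i\le D$, compute $v_i=\operatorname{Reg}_{\delta_1}(\hat b_i)$ and $v_i'=\operatorname{Reg}_{\delta_2}(\hat b_i)$.
> 3. For $0\le i,j\le D$, compute $v_{ij}=\operatorname{Reg}_{\delta_1}(\hat b(v'_i,v_j))$.
> 4. Output the tensor $\widehat M_{iji'j'}=\langle\widehat\Sigma v_{ij},v_{i'j'}\rangle$.

By (5.1) and (5.3), Lemma 6.1 applies in line 2 with $\psi=F=\xi_i$. Since $|\ell_{v_j}|\le CR_{\delta_1}$ and $|\xi_i|\le1$ on $\mathcal M$,
$$\|\ell_{v'_i}\ell_{v_j}-\xi_i\xi_j\|_\mu\le CR_{\delta_1}\delta_2+C\delta_1\le C\delta_1 .$$

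For $N\ge E^C\sigma^6$, Lemma 6.2 and Chebyshev's inequality show that all the vectors $\hat b(v_i',v_j)$ have error at most $\lambda_{\delta_1}$, with probability at least $1-\eta/3$. So Lemma 6.1 applies in line 3, with $\psi=\ell_{v_i'}\ell_{v_j}$ and $F=\xi_i\xi_j$. It gives
$$\|\ell_{v_{ij}}-\xi_i\xi_j\|_\mu\le C\delta_1,\qquad|v_{ij}|\le CR_{\delta_1}.$$
By (5.3) and the Cauchy–Schwarz inequality,
$$\Big|\widehat M_{iji'j'}-\int\xi_i\xi_j\xi_{i'}\xi_{j'}\,d\mu\Big|\le C\lambda_{\delta_1}R_{\delta_1}^2+C\delta_1\le C\delta_1 .$$
Thus $\widehat M$ has error at most $C(D+1)^2\delta_1\le\beta$.

**Step 3: the net.** Run Find-Net in $S$, with radius $3r$ and failure probability $\eta/3$. The output points are within Hausdorff distance $483r+t_0\le500r$ of $\mathcal M$. This run costs $E^C$ operations, and the preceding linear algebra costs at most $E^Cn^2N$. ∎

## 7 The output manifold $\mathcal M_{rec}$

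We use a theorem of Fefferman, Ivanov, Kurylev, Lassas and Narayanan.

**Theorem 7.1** ([FIKLN, Theorem 2]). *Let $0<\delta<cs$. Suppose that through each $p\in\mathcal X$ there is an affine $d$-plane $A_p$ with $d_H(\mathcal X\cap B_s(p),A_p\cap B_s(p))\le\delta$. Then there is a smooth closed $d$-dimensional submanifold within Hausdorff distance $5\delta$ of $\mathcal X$, with reach at least $s/3$ and second fundamental form bounded by $C\delta s^{-2}$.*

For finite $\mathcal X$ and fixed $d$, that paper also constructs the manifold, in time polynomial in $|\mathcal X|$ and the ambient dimension.

**Proof of Theorem 1.1.** Assume the conclusions of Proposition 3.3. Put $\epsilon'=c\epsilon/R_{\epsilon/4}$. Use Proposition 6.3, with $\theta\le\epsilon'$, to obtain $\mathcal X$ with $d_H(\mathcal X,\mathcal M)\le\epsilon'$.

Put $s=\sqrt{\epsilon'\tau}$. By Lemma 2.1, translates of the tangent planes of $\mathcal M$ satisfy the hypothesis of Theorem 7.1 with $\delta=C\epsilon'$. Let $\mathcal M_{rec}$ be the resulting manifold. It is within Hausdorff distance $C\epsilon'\le\epsilon$ of $\mathcal M$, and its second fundamental form is at most $C/\tau$.

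To bound its reach, let $x',y'\in\mathcal M_{rec}$ and $a=|y'-x'|$. By (2.1), it suffices to show that
$$\operatorname{dist}(y'-x',T_{x'}\mathcal M_{rec})\le Ca^2/\tau.\tag{7.1}$$

**Case 1: $a<s/24$.** By Lemma 2.1 with reach $s/3$, the two points are joined in $\mathcal M_{rec}$ by a path of length at most $Ca$, and hence by a geodesic of length at most $Ca$. The geodesic has curvature at most $C/\tau$, and (7.1) follows.

**Case 2: $a\ge s/24$.** Choose $x,y\in\mathcal M$ within $C\epsilon'$ of $x',y'$. For a unit vector $v\in T_{x'}\mathcal M_{rec}$, the geodesic of length $s$ in direction $v$ ends within $Cs^2/\tau$ of $x'+sv$. Its endpoint is also within $C\epsilon'=Cs^2/\tau$ of $\mathcal M$. By (2.1), $\operatorname{dist}(v,T_x\mathcal M)\le Cs/\tau$. The two tangent spaces have the same dimension, so the angle between them is at most $Cs/\tau$. Applying (2.1) to $x,y$ bounds the left side of (7.1) by $C(\epsilon'+a^2/\tau+as/\tau)\le Ca^2/\tau$.

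It remains to estimate $\mu$. Some probability measure on $\mathcal X$ has barycenter within $2\epsilon'$ of $\bar y$. By minimizing a convex quadratic over the simplex of weights, we find one with barycenter within $3\epsilon'$ of $\bar y$. Move its atoms to nearest points of $\mathcal M$ and apply (3.2). This shows that its $W_1$ distance from $\mu$ is at most $\epsilon'+\epsilon/2+5R_{\epsilon/4}\epsilon'\le\epsilon$. ∎

## 8 Lower bounds

Let $\gamma_\sigma=N(0,\sigma^2I_n)$. The following comparison by moments is standard; see [BNR].

**Lemma 8.1.** *Let $\mu,\mu'$ be probability measures on $B_1$, and let $\sigma\ge1$. Let $\Delta_j$ be the difference of their $j$-th moment tensors about the mean of $\mu'$, so that $|\Delta_j|\le2^{j+1}$. Then*
$$\mathrm{KL}(\mu*\gamma_\sigma\,\|\,\mu'*\gamma_\sigma)\le C\sum_{j\ge1}\frac{|\Delta_j|^2}{j!\,\sigma^{2j}} .$$

*Proof.* Translate so that $\mu'$ is centered. Let $g,g'$ be the densities of the two convolutions with respect to $\gamma_\sigma$. Jensen's inequality gives $g'\ge e^{-2}$. So the $\chi^2$ divergence, which dominates KL, is at most
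$$e^2\int(g-g')^2d\gamma_\sigma=e^2\iint e^{\langle x,x'\rangle/\sigma^2}\,d(\mu-\mu')(x)\,d(\mu-\mu')(x').$$
Expand the exponential. ∎

**Proof of Theorem 1.2.** **The bound $N\ge c\sigma^6$.** Let $\mathcal M_0$ be the sphere of radius $\frac14$ about the origin in a subspace $U$ of dimension $d+1$. Let $\bar G$ be the average of $G$ over $\mathcal M_0$. By rotation invariance, the covariance of $G(x)$ with $\bar G$ does not depend on $x\in\mathcal M_0$. So $G-\bar G$ on $\mathcal M_0$ is independent of $\bar G$. It follows that
$$G'(x)=2\bar G-G(-x)$$
has the same law on $\mathcal M_0$ as $G$.

The corresponding $\mathcal M'$ and $\mu'$ are the reflections of $\mathcal M$ and $\mu$ in the mean $\rho\bar G$ of $\mu$. The first two moments agree, so Lemma 8.1 gives a divergence of at most $C\sigma^{-6}$ per sample.

Fix $x\in\mathcal M_0$. The coordinates of $G(x)-G'(x)$ are i.i.d. centered Gaussians. Their variance is at least $c/n$, because the Gaussian kernel is strictly positive definite. So with probability $1-Ce^{-cn}$ we have both (3.1) and $|\Pi_{U^\perp}(G(x)-G'(x))|\ge c$. Then, for $y\in\mathcal M_0$,
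$$|x+\rho G(x)-y-\rho G'(y)|\ge\max\big\{|x-y|-C\rho,\ \rho(c-C|x-y|)\big\}\ge c\rho/2 .$$
Hence $d_H(\mathcal M,\mathcal M')>2\epsilon$, and a successful estimator must distinguish $\mu$ from $\mu'$. Since the two are equally likely, Pinsker's inequality gives $N\ge c\sigma^6$.

**The bound $N\ge cn\sigma^4$.** Take $e^{cn}$ unit vectors orthogonal to $e_1,\dots,e_d$, with pairwise inner products in $[-\frac12,\frac12]$. Choose one of them, $v$, uniformly at random, and let $U=\operatorname{span}(e_1,\dots,e_d,v)$. Condition on (3.1). An estimate with error $\epsilon$ then determines $v$.

The event (3.1) and the law of the $G_j$ are invariant under rotations of the argument. So $\bar G$ is independent of $v$. Compare $\mu$ with the point mass at its mean $\rho\bar G$. By Lemma 8.1, the mutual information satisfies
$$I(v;y_1,\dots,y_N)\le I(v;y_1,\dots,y_N\mid\bar G)\le CN\sigma^{-4}.$$
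Fano's inequality completes the proof of (a).

**Part (b).** On the sphere of radius $\frac14$ in $\mathbb R^{d+1}$, choose $c\epsilon^{-d/2}$ points at mutual distance at least $4C_1\sqrt\epsilon$. At any subset of them, raise a smooth radial bump of radius $C_1\sqrt\epsilon$ and height $10\epsilon$. For large $C_1$ these are $C^2$-small deformations, so they have reach at least $\frac18$, as in Lemma 3.1. For any fixed $\Phi$ satisfying (3.1), we get $2^{c\epsilon^{-d/2}}$ manifolds at mutual Hausdorff distance greater than $2\epsilon$.

The tensors $\int(1,x)^{\otimes k}d\mu$ lie in a ball of radius $2^{k/2}$ in dimension $(n+1)^k$. Partition it into $(C_k\sigma^k)^{(n+1)^k}$ cells of diameter at most $\sigma^{-k}$. By Lemma 8.1, two measures in one cell have divergence at most $C_k\sigma^{-2k-2}$ per sample. Also $N\le\sigma^{2k}$.

Following [YB], compare the law of the data with the uniform mixture of one representative from each occupied cell. The information about a uniformly chosen manifold is then at most $C_k(n+1)^k\log\sigma$. By Fano's inequality,
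$$\epsilon^{-d/2}\le C_k(n+1)^k\log(n/\epsilon).$$
For small $\epsilon$ this forces $n\ge\epsilon^{-d/(3k)}$. ∎

## 9 Cryo-EM with a continuum of conformations

### 9.1 The imaging model

Fix $\alpha\ge0$, integers $m\ge1$ and $d\ge3$, and a nonzero real smooth function $\chi$ supported in the unit ball of $\mathbb R^3$. Put $\langle\xi\rangle=1+|\xi|$ and $w(\xi)=\langle\xi\rangle^{-\alpha}$.

Conformations are indexed by an unknown compact set $Z\subset\mathbb R^m$. Let $(f_z^0)_{z\in Z}$ be any family of real distributions supported in the unit ball such that
$$|\hat f^0_z(\xi)|\le w(\xi),\qquad|\hat f_z^0(\xi)-\hat f^0_{z'}(\xi)|\le\langle\xi\rangle w(\xi)|z-z'| .$$
Thus details of size $1/L$ may change when $z$ moves by $1/L$. We add a random term with the same scaling. Let $W_z$ be the real centered generalized Gaussian field with covariance
$$\mathbb E\,W_z(x)W_{z'}(x')=\int e^{i\langle\lambda,x-x'\rangle}w(\lambda)^2e^{-\langle\lambda\rangle^2|z-z'|^2/2}\,d\lambda .$$
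Put $\Gamma_z=\chi W_z$ and $f_z=f_z^0+\rho\Gamma_z$, where $0<\rho\le1$.

Each image has a hidden label $\theta=(z,R)\in Z\times SO(3)$. The distance between labels is $t(\theta,\theta')=|z-z'|+\|R-R'\|$. Labels are i.i.d. from an unknown law that gives mass at least $p_0s^d$ to every ball of radius $s\le1$. For example, $Z$ may be a closed manifold of dimension $d-3$, and the law may have any density bounded below.

By the Fourier slice theorem, an image provides
$$\hat f_z(R\xi)+\zeta(\xi),\qquad\xi\in\mathbb R^2\subset\mathbb R^3,\quad|\xi|\le K,$$
where $K$ is an integer. The noise $\zeta$ is a centered Gaussian field with known covariance and $\mathbb E|\zeta(\xi)|^2\le\sigma^2$, where $\sigma\ge1$. It is drawn independently of everything else for each image.

**Theorem 9.1.** *Fix an integer $k>d/2$ and $0<\gamma<1-d/(2k)$. Let $K\ge(2/(\rho p_0))^C$. From $N=\lceil K^C\sigma^{4k+4}\rceil$ images, an algorithm computes in $K^CN$ operations a finite list of functions $F$ on the ball $|\xi|\le K^\gamma$ in $\mathbb R^3$. With probability at least $1-C/K$, each $F$ in the list approximates some $f_z$, and each $f_z$ is approximated by some $F$ in the list. Here approximation means that, for some $O\in O(3)$,*
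$$|F(\xi)-\hat f_z(O\xi)|\le K^{-c}\rho\,w(\xi)\qquad(|\xi|\le K^\gamma).$$

The error is much smaller than the perturbation. By taking $k$ large, the exponent $\gamma$ of the recovered resolution can be brought arbitrarily close to one.

For the proof, put
$$\kappa=\tfrac14\Big(1-\frac d{2k}-\gamma\Big),\qquad L_1=K^{\gamma+\kappa},\qquad L_2=K^{\gamma+2\kappa}.$$
The letter $\Lambda$ denotes factors of the form $(\log K/(\rho p_0))^C$, and $a\lesssim b$ means $a\le\Lambda b$. By the hypothesis on $K$, each of the finitely many such factors below is at most $K^{\kappa/10}$.

### 9.2 Correlations between images

The covariance of the perturbation is
$$\mathbb E\,\hat\Gamma_z(\xi)\overline{\hat\Gamma_{z'}(\xi')}=\int\hat\chi(\xi-\lambda)\overline{\hat\chi(\xi'-\lambda)}\,w(\lambda)^2e^{-\langle\lambda\rangle^2|z-z'|^2/2}\,d\lambda .$$
The rapid decay of $\hat\chi$ and the inequality $\langle\xi+\lambda\rangle\le\langle\xi\rangle\langle\lambda\rangle$ give
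$$\mathbb E|\hat\Gamma_z(\xi)|^2\ge c\,w(\xi)^2,\qquad\big|\mathbb E\,\hat\Gamma_z(\xi)\overline{\hat\Gamma_{z'}(\xi')}\big|\le\frac{C\,w(\xi)w(\xi')}{\langle\xi-\xi'\rangle^4\,(1+\langle\xi\rangle|z-z'|)} .\tag{9.1}$$

**Lemma 9.2.** *With probability at least $1-1/K$, both $g_z=\hat f_z$ and $g_z=\hat\Gamma_z$ satisfy, for $|\xi|\le K$ and $z,z'\in Z$,*
$$|g_z(\xi)|+|\nabla g_z(\xi)|\lesssim w(\xi),\qquad|g_z(\xi)-g_{z'}(\xi)|\lesssim\langle\xi\rangle w(\xi)|z-z'| .$$
*Consequently $|g_z(R\xi)-g_{z'}(R'\xi)|\lesssim\langle\xi\rangle w(\xi)\,t(\theta,\theta')$.*

*Proof.* For $\hat f^0_z$ only the gradient bound is not assumed. It follows by writing $f_z^0=\chi_1f_z^0$ for a smooth cutoff $\chi_1$ and differentiating the convolution $\hat\chi_1*\hat f_z^0$.

By the covariance formula, any fixed derivative of $\hat\Gamma_z(\xi)$ that is of order $j$ in $z$ has variance at most $C\langle\xi\rangle^{2j}w(\xi)^2$. Consider a box of side $1$ in $\xi$ and side $1/K$ in $z$. By Sobolev's inequality, the expected supremum over the box of $|\hat\Gamma|+|\nabla_\xi\hat\Gamma|+\langle\xi\rangle^{-1}|\nabla_z\hat\Gamma|$ is at most $Cw(\xi)$. The supremum exceeds $Cw(\xi)\log K$ with probability at most $e^{-\log^2K}$.

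By the mass condition, $K^C$ boxes cover the set where $|\xi|\le K$ and $\operatorname{dist}(z,Z)\le1$. Take a union bound. For $|z-z'|>1$ the second inequality follows from the first. ∎

For $L\in\{L_2,K\}$ let $\Omega_L=\{\xi\in\mathbb Z^2:L/2\le|\xi|\le L\}$. For $L=L_1$ we keep only the points of this set on the positive first axis. Define vectors in $\mathbb C^{\Omega_L}$, with its real inner product, by
$$X^L_\theta=\frac{(\hat f_z(R\xi))_{\xi\in\Omega_L}}{w(L)\sqrt{|\Omega_L|}},\qquad U^L_\theta=\frac{(\hat\Gamma_z(R\xi))_{\xi\in\Omega_L}}{w(L)\sqrt{|\Omega_L|}} .$$
Let $t_L=t(\theta,\theta')$ in the two planar cases, and $t_{L_1}=|z-z'|+|Re_1-R'e_1|$. By Lemma 9.2, these vectors have norm $\lesssim1$ and Lipschitz constant $\lesssim L$ with respect to $t_L$.

**Lemma 9.3.** *With probability at least $1-C/K$, for these three values of $L$ and all $\theta,\theta'$,*
$$\langle U^L_\theta,X^L_\theta\rangle\ge c\rho,\qquad|\langle U^L_\theta,X^L_{\theta'}\rangle|\lesssim(Lt_L)^{-1}+|\Omega_L|^{-1/2}.\tag{9.2}$$
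*Consequently, for a suitable $\Lambda$,*
$$|X_\theta^L-X^L_{\theta'}|\le1/\Lambda\quad\Longrightarrow\quad t_L\lesssim1/L.\tag{9.3}$$

*Proof.* The mean of $\langle U^L_\theta,X^L_{\theta'}\rangle$ is $\rho\,\mathbb E\langle U^L_\theta,U^L_{\theta'}\rangle$. By (9.1), it is at least $c\rho$ when $\theta=\theta'$. In general its absolute value is at most
$$\frac{C}{1+L|z-z'|}\cdot\frac1{|\Omega_L|}\sum_{\xi\in\Omega_L}\langle(R-R')\xi\rangle^{-4}\le\frac C{1+Lt_L}.$$
The last inequality is immediate for $L=L_1$. In the planar cases, let $v\in\mathbb R^2$ be a unit vector orthogonal to the axis of $R^{-1}R'$. Then $|(R-R')\xi|\ge\|R-R'\|\,|\langle\xi,v\rangle|$. Each strip $j\le|\langle\xi,v\rangle|<j+1$ contains at most $CL$ points of $\Omega_L$, and summing over $j$ gives the inequality.

By (9.1) and Schur's test, the covariance of $U^L_\theta$ has norm at most $C/|\Omega_L|$. Its inner product with the deterministic part of $X^L_{\theta'}$ is therefore Gaussian with variance at most $C/|\Omega_L|$. By polarization, $\langle U^L_\theta,U^L_{\theta'}\rangle$ is a difference of two weighted $\chi^2$ variables, each with at most $2|\Omega_L|$ weights of size at most $C/|\Omega_L|$. By Bernstein's inequality, the total deviation from the mean is at most $C|\Omega_L|^{-1/2}\log K$, except with probability $Ce^{-\log^2K}$.

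Take a union bound over pairs from a $K^{-3}$-net of labels, which has at most $K^C$ points. The Lipschitz bounds extend (9.2) to all labels; note that its second inequality is trivial when $t_L\le1/L$.

Finally, the hypothesis of (9.3) gives $\langle U_\theta^L,X^L_{\theta'}\rangle\ge c\rho/2$. Since $|\Omega_L|^{-1/2}\le CK^{-\kappa/2}$, the conclusion follows from (9.2). ∎

### 9.3 Fitting the manifold of images

Let $\mathcal P$ be the polar grid with $K$ equally spaced angles and with radii in $K^{-1}\mathbb Z\cap[0,L_1]$. Represent a clean image by
$$x_\theta=\Lambda^{-1}\Big(X_\theta^{L_2},\ K^{-1}X^K_\theta,\ K^{-3}\big(\hat f_z(R\xi)/w(\xi)\big)_{\xi\in\mathcal P}\Big)\in B_1\subset\mathbb R^D,\qquad D\le CK^3 .$$
The first block measures distances, the second provides peak functions, and the third carries the values to be recovered. Let $\mu$ be the law of $x_\theta$.

**Lemma 9.4.** *The measure $\mu$ is $(k,K^C,3r)$-peaked, where $r=K^{-\kappa/2}$.*

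*Proof.* Fix $\theta$. The formula
$$\ell(x_{\theta'})=\langle U^K_\theta,X^K_{\theta'}\rangle\big/\langle U^K_\theta,X^K_\theta\rangle$$
defines a linear function of norm $\lesssim K$. It is at least $\frac12$ when $t(\theta,\theta')\le1/(\Lambda K)$. These labels have mass at least $a=K^{-d}/\Lambda$.

We have $|x_\theta-x_{\theta'}|\lesssim L_2t(\theta,\theta')+1/K$. So $|x_\theta-x_{\theta'}|>r$ implies $t(\theta,\theta')>K^{-\gamma-3\kappa}$. By (9.2), this implies $|\ell(x_{\theta'})|\le\delta$, where
$$\delta\lesssim K^{-1+\gamma+3\kappa}=K^{-d/(2k)-\kappa}.$$
Thus $(2\delta)^{2k}\le ar^2$, and Lemma 4.2 applies. ∎

We observe $x_\theta$ in Gaussian noise whose covariance is known and has norm at most $K^C\sigma^2$. Adding independent noise makes the covariance $\sigma_1^2I$, with $\sigma_1=K^C\sigma$.

Let $H_j$ be the monic Hermite polynomials for $N(0,\sigma_1^2)$, and let $\zeta$ have that law. The identity $H_j(x+\zeta)=\sum_i\binom jix^{j-i}H_i(\zeta)$ gives
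$$\mathbb EH_j(x+\zeta)=x^j,\qquad\mathbb EH_j(x+\zeta)^2\le(x^2+j\sigma_1^2)^j .$$
So products of Hermite polynomials estimate each moment of $\mu$ of order at most $2k+2$ without bias, and with variance at most $C\sigma_1^{4k+4}$. With probability $1-1/K$, our $N$ images give the moment tensor with accuracy $\beta=K^{-C_1}$, for any prescribed $C_1$.

Run Find-Net with $\eta=1/K$. Regard each output measure $\nu_u$ as a measure on labels. Suppose the output is concentrated at $x_\theta$. By (9.3) with $L=L_2$ and Chebyshev's inequality, $\nu_u$ gives mass $\lesssim K^{-\kappa}$ to the labels farther than $\Lambda/L_2$ from $\theta$. Undo the scaling of the third block of the output point, and call the result $I$. By Lemma 9.2 and property 1 of Theorem 4.3,
$$|I(\xi)-\hat f_z(R\xi)|\lesssim(L_1/L_2+K^{-\kappa})\,w(\xi)\lesssim K^{-\kappa}w(\xi)\qquad(\xi\in\mathcal P).\tag{9.4}$$

For the analysis, attach one such label to each recovered image $I$. Two labels at which the same output is concentrated are within distance $\lesssim1/L_2$. So, by property 3, every label is within distance $\lesssim1/L_2$ of the label of a recovered image.

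### 9.4 From images to molecules

The last step is a version of the method of common lines [vH]. A *ray* $u=(I,\phi)$ consists of a recovered image and an angle of the grid. If $I$ has label $(z,R)$, put $z_u=z$ and $\omega_u=R(\cos\phi,\sin\phi,0)$.

The *profile* of $u$ is the vector of values of $I$ along the ray at the integer radii in $[L_1/2,L_1]$, normalized as in $X^{L_1}$. Two rays *match* if their profiles are within distance $K^{-\kappa/2}$. By (9.4), Lemma 9.2 and (9.3):

- If $|z_u-z_v|+|\omega_u-\omega_v|\lesssim1/L_2$, then $u$ and $v$ match.
- If $u$ and $v$ match, then $|z_u-z_v|+|\omega_u-\omega_v|\lesssim1/L_1$.

Call $u$ and $v$ *linked* if some recovered image has rays at angles $\phi,\phi'$ that match $u,v$ respectively. In that case choose one such pair and put $[u,v]=\cos(\phi-\phi')$. Linked rays satisfy
$$|z_u-z_v|\lesssim1/L_1,\qquad\big|[u,v]-\langle\omega_u,\omega_v\rangle\big|\lesssim1/L_1.\tag{9.5}$$
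Conversely, if $|z_u-z_v|\lesssim1/L_2$, then $u$ and $v$ are linked. To see this, choose $R$ so that $R(\mathbb R^2)$ contains $\omega_u$ and $\omega_v$, and take a recovered image with label near $(z_u,R)$.

Put $\Delta=K^{\kappa/4}/L_1$, and fix a $\Delta$-net of $S^2$. A *frame* is a triple of pairwise linked rays $u_1,u_2,u_3$ with two properties.

1. $|[u_i,u_j]|\le\Delta$ for $i\ne j$.
2. Each point of the net is within $\Delta$ of the vector $\tilde\omega_u=([u,u_1],[u,u_2],[u,u_3])$, for some ray $u$ linked to all three.

All frames can be listed in $K^C$ operations. Each frame defines a function $F$. Given $\xi=s\omega$ with $|\omega|=1$, choose the ray $u=(I,\phi)$ whose $\tilde\omega_u$ is nearest to $\omega$. Let $F(\xi)$ be the value of $I$ on this ray at the grid radius nearest to $s$.

**Proof of Theorem 9.1.** Consider a frame, and put $z=z_{u_1}$. By (9.5), the Gram matrix of the vectors $\omega_{u_j}$ is within $C\Delta$ of the identity. So there is $O\in O(3)$ with $|\omega_{u_j}-Oe_j|\le C\Delta$. By (9.5) again, the ray chosen for $\xi=s\omega$ satisfies $|\omega_u-O\omega|+|z_u-z|\le C\Delta$. For $|\xi|\le K^\gamma$, Lemma 9.2 and (9.4) give
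$$|F(\xi)-\hat f_z(O\xi)|\lesssim\big(K^{-\kappa}+K^{-1}+K^\gamma\Delta\big)w(\xi)\lesssim K^{-3\kappa/4}w(\xi).$$
This is at most $K^{-\kappa/2}\rho\,w(\xi)$.

Conversely, fix $z\in Z$. The rays with $|z_u-z|\le\Lambda/L_2$ are pairwise linked, and their directions are $\Lambda/L_2$-dense in $S^2$. By (9.5), three of them with directions near $e_1,e_2,e_3$ form a frame. The preceding estimate holds for this frame and this $z$. ∎

## 10 Open questions and remarks

1. The exponents in Theorem 1.1 are large and depend on $d$. We have not tried to optimize them, and we make no claim that the algorithm is practical.
2. Theorem 1.1 needs $n\ge\epsilon^{-C}$, while Theorem 1.2 requires only some positive power of $1/\epsilon$. Do higher moments give polynomial bounds whenever $n\ge\epsilon^{-c}$, for every $c>0$?
3. Can independence of the coordinates in (N) be replaced by symmetry of a noise that is independent of the signal? The third central moment of the signal would still be observable, but its covariance would not.
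4. We do not know the optimal power of $\sigma$ in Theorem 9.1. For rigid molecules with uniform orientations, [BBEKKS] reach the smaller power $\sigma^6$. Our imaging model also omits translations and the contrast transfer function.
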